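\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\PC}{\mathbf{P}}
\newcommand{\QC}{\mathbf{Q}}
\newcommand{\KC}{\mathbf{K}}
\newcommand{\EC}{\mathbf{E}}
\newcommand{\AC}{\mathbf{A}}
\newcommand{\BC}{\mathbf{B}}
\newcommand{\WC}{\mathbf{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Modr}{\mathrm{Mod}\text{-}}
\newcommand{\Rows}{\mathrm{Rows}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Hom}{Hom}
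\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\title{Closing the category of finitely presented functors\\ under kernels and extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Posur described the closure of the finitely presented functors on an additive category $\PC$ under images, and proved that it is computable if $\PC$ has decidable syzygy inclusion. We treat kernels and extensions. Under the same hypothesis, Posur's category sits inside a computable abelian category $\KK(\PC)$ with a faithful exact functor to $\Modr\PC$. We describe the smallest full subcategory of $\Modr\PC$ that contains the finitely presented functors and is closed under kernels and cokernels, and we prove that $\KK(\PC)$ models it exactly when Posur's category is closed under extensions.

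For a countable commutative ring with the ascending chain condition on prime ideals, we prove that the closure under kernels, cokernels and extensions is countable if and only if the ring is coherent, and that this holds if and only if $\Ext^2$ and $\Ext^3$ between finitely presented modules are countable. The chain condition is needed: we determine this closure for non-coherent rings of vector invariants and find that it is computable. Extensions are needed as well: over a certain non-coherent ring of dimension zero, the closure under kernels and cokernels is computable.
\end{abstract}

\tableofcontents

\section{Introduction}

Algorithms in homological algebra are formulated for abelian categories whose operations can be carried out on finite data \cite{BL}. Finitely presented modules over a ring $R$ form such a category only if $R$ is coherent. More generally, by a theorem of Freyd \cite{Freyd}, finitely presented functors on an additive category $\PC$ form an abelian category only if $\PC$ has weak kernels. Without this hypothesis one has to admit more objects, and the question is how far finite data can follow.

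Posur \cite{Posur} answered this question for images. His category $\mathcal{Q}(\PC)$, whose objects are cospans in $\PC$, is equivalent to the smallest full subcategory $\QC\subseteq\Modr\PC$ that contains the representable functors and is closed under cokernels and images \cite[Theorem 3.8, Corollary 3.9]{Posur}. It is computable if $\PC$ has decidable syzygy inclusion. However, it has kernels only if $\PC$ has weak kernels, and then it contains nothing but finitely presented functors \cite[Theorem 4.1]{Posur}. In this paper we add the two missing operations. Thus we study the full subcategories
\[
 \QC\subseteq\AC\subseteq\WC\subseteq\Modr\PC,
\]
where $\AC$ is generated by the representable functors under kernels and cokernels, and $\WC$ under kernels, cokernels and extensions. For a ring $R$, the category $\WC$ is the wide subcategory generated by $R$. Hovey \cite[Section 1]{Hovey} asked for an understanding of it and identified it for coherent rings only.

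Over a ring, our data structure looks as follows. Matrices $\gamma\in R^{a\times b}$ and $\rho\in R^{c\times b}$ define the module of all rows $\sigma\in R^{1\times a}$ for which $\sigma\cdot\gamma$ lies in the row space of $\rho$. This module need not be finitely generated. An object is a quotient of two such modules, and a morphism is a linear map whose graph is again such a module. The resulting category $\KK(\PC)$ is known in the model theory of modules: it is the category of pp-pairs of the free modules, which Prest and Rajani identified with the smallest abelian, not necessarily full, subcategory containing the finitely presented modules \cite[Section 6]{PR}, see also \cite{PrestMulti}. It is a Serre quotient of the free abelian category. Algorithms for Serre quotients are given in \cite{BLGabriel}, and algorithms for free abelian categories in \cite{PosurFree}, provided that homotopy equations are decidable.

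In Section \ref{sec:K}, we construct $\KK(\PC)$ directly, together with a faithful exact functor $M\colon\KK(\PC)\to\Modr\PC$. Decidable syzygy inclusion is all that is needed to compute in it (Theorem \ref{thm:abelian}).

In Section \ref{sec:modules}, we extend Posur's theorem to kernels (Theorem \ref{thm:closure}). For every $\PC$, the objects of $\AC$ are the kernels of the morphisms in the closure of $\QC$ under cokernels, images and extensions. The functor $M$ is an equivalence onto $\AC$ if and only if $\QC$ is closed under extensions.

One would hope that $\WC$ is computable whenever $\QC$ is. In Section \ref{sec:countable}, we show that this fails for \emph{every} non-coherent commutative ring of finite Krull dimension, whatever data structure is used. More precisely (Theorem \ref{thm:countable}), if $R$ is countable and commutative and has no infinite strictly ascending chain of prime ideals, then
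\[
 R\text{ is coherent}\iff \WC\text{ is countable}\iff
 \begin{array}{l}\Ext^2_R\text{ and }\Ext^3_R\text{ between finitely}\\ \text{presented modules are countable.}\end{array}
\]

In Section \ref{sec:applications}, we show that this result is sharp. We study three kinds of non-coherent commutative rings with decidable syzygy inclusion.
\begin{enumerate}
\item For the ring of \cite[Section 5.1]{Posur}, already $\AC$ is uncountable. In contrast to $\QC$, it is not reached after any finite number of steps (Theorem \ref{thm:posurring}).
\item For a certain local ring of dimension zero, $\AC$ is computable and $\WC$ is not (Theorem \ref{thm:dimzero}).
\item For rings of invariants of infinitely many vectors, we determine $\WC$ and prove that it is computable (Theorem \ref{thm:invariants}).
\end{enumerate}
We do not characterize the countability of $\WC$ for non-commutative rings, or for commutative rings with infinite ascending chains of primes.

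\begin{convention}
Throughout, $\PC$ is a small additive category, and $\Modr\PC$ is the category of additive functors $\PC^{\mathrm{op}}\to\mathbf{Ab}$, which we call modules. Arguments with elements are to be read pointwise. A module is finitely generated if it is a quotient of a representable functor $(-,A)$. As in \cite{Posur}, $\alpha\cdot\beta$ means first $\alpha$, then $\beta$, and matrices act on rows. Subcategories of $\Modr\PC$ are full, replete and additive. For a ring $R$ we take $\PC=\Rows_R$, the category of the modules $R^{1\times a}$. Then $\Modr\PC$ is the category of left $R$-modules, and we write $\KK(R)$ for $\KK(\PC)$.

A category is \textbf{countable} if it has countably many isomorphism classes and countable $\Hom$ sets. An abelian category is \textbf{computable} if its objects and morphisms are coded by finite strings, equality of morphisms is decidable, and the additive operations, kernels, cokernels, lifts along monos and colifts along epis are given by algorithms. Computable categories are countable. In statements about algorithms, $\PC$ is assumed to be coded by finite strings, with algorithms for its additive operations.
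\end{convention}

\section{The category $\KK(\PC)$}\label{sec:K}

\subsection{Definable subfunctors}

\begin{definition}
For a cospan $c=(A\xrightarrow{\gamma}B\xleftarrow{\rho}C)$ in $\PC$, let $\Syz(c)\subseteq(-,A)$ be the subfunctor of all $\sigma$ such that $\sigma\cdot\gamma=\omega\cdot\rho$ for some $\omega$, called a witness. Subfunctors of this form are called \textbf{definable}. The category $\PC$ has \textbf{decidable syzygy inclusion} \cite[Definition 2.4]{Posur} if there is an algorithm that decides $\Syz(c)\subseteq\Syz(c')$ and, if the inclusion holds, turns witnesses for $c$ into witnesses for $c'$.
\end{definition}

The category $\QC$ consists of the modules isomorphic to some $(-,A)/\Syz(c)$. This module is the image of $(-,A)\to\coker(-,\rho)$.

\begin{lemma}\label{lem:definable}
The subfunctors $0$ and $(-,A)$ are definable. Definable subfunctors are closed under finite direct sums, intersections and sums, and under images and preimages along morphisms of $\PC$. Cospans for the results can be computed.
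\end{lemma}
\begin{proof}
The first two are given by $(A\xrightarrow{\id}A\leftarrow0)$ and $(A\to0\leftarrow0)$. Direct sums are given by direct sums of cospans. The preimage of $\Syz(c)$ along $\alpha\colon A'\to A$ is given by $(A'\xrightarrow{\alpha\cdot\gamma}B\xleftarrow{\rho}C)$. Its image along $\alpha\colon A\to A'$ is given by
\[
 A'\xrightarrow{\ (\id\ \ 0)\ }A'\oplus B\xleftarrow{\ \left(\begin{smallmatrix}\alpha&\gamma\\0&-\rho\end{smallmatrix}\right)\ }A\oplus C.
\]
Intersections and sums arise from direct sums by means of the diagonal and the codiagonal.
\end{proof}

So a subfunctor is definable, and a cospan for it can be computed, whenever it is described by linear equations, membership in definable subfunctors, ``and'', and ``there exists''. We use this without further comment.

\subsection{Definition of the category $\KK(\PC)$}

Let $U'\subseteq U\subseteq(-,A)$ and $V'\subseteq V\subseteq(-,B)$. The \textbf{graph} of a morphism $g\colon U/U'\to V/V'$ is
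\[
 \Gamma_g:=\{(u,v)\in U\oplus V\mid g(\overline u)=\overline v\}\subseteq(-,A\oplus B).
\]
It determines $g$. A subfunctor $\Gamma$ is the graph of a morphism if and only if
\begin{equation}\label{eq:graph}
 U'\oplus V'\subseteq\Gamma\subseteq U\oplus V,\qquad
 U\subseteq\{u\mid\exists v\colon(u,v)\in\Gamma\},\qquad
 \{v\mid(0,v)\in\Gamma\}\subseteq V'.
\end{equation}

\begin{definition}
An object of $\KK(\PC)$ is a triple $X=(A,U,U')$, where $U'\subseteq U\subseteq(-,A)$ are definable and are given by two cospans. We set $M(X):=U/U'$. A morphism $X\to Y$ is a morphism $M(X)\to M(Y)$ whose graph is definable, and it is given by a cospan for its graph. We also call such morphisms definable.
\end{definition}

If $\alpha\colon A\to B$ maps $U$ into $V$ and $U'$ into $V'$, then the induced morphism is definable, with graph $\{(u,v)\in U\oplus V\mid u\cdot\alpha-v\in V'\}$. This covers identities, zero morphisms, and the injections and projections of $(A\oplus B,U\oplus V,U'\oplus V')$. Composites and differences have the graphs
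\begin{align*}
 \Gamma_{g\cdot h}&=\{(u,w)\mid\exists v\colon(u,v)\in\Gamma_g,\ (v,w)\in\Gamma_h\},\\
 \Gamma_{g-g'}&=\{(u,v-v')\mid(u,v)\in\Gamma_g,\ (u,v')\in\Gamma_{g'}\}.
\end{align*}
Hence $\KK(\PC)$ is an additive category, and $M\colon\KK(\PC)\to\Modr\PC$ is a faithful additive functor.

\subsection{Lifts, colifts, kernels and cokernels}

\begin{construction}[Lifts and colifts]\label{con:lifts}
Let $g$ and $t$ be morphisms in $\KK(\PC)$. If they have the same range, $M(g)$ is a mono, and the image of $M(t)$ lies in that of $M(g)$, then the lift of $t$ along $g$ has the graph
\[
 \{(w,u)\mid\exists v\colon(w,v)\in\Gamma_t,\ (u,v)\in\Gamma_g\}.
\]
If they have the same source, $M(g)$ is an epi, and $M(t)$ vanishes on the kernel of $M(g)$, then the colift of $t$ along $g$ has the graph
\[
 \{(v,w)\mid\exists u\colon(u,v)\in\Gamma_g,\ (u,w)\in\Gamma_t\}.
\]
\end{construction}
\begin{proof}[Correctness of the construction]
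The lift and the colift exist uniquely in $\Modr\PC$. Their graphs are the displayed subfunctors, which are definable.
\end{proof}

\begin{construction}[Kernels and cokernels]\label{con:kernels}
The kernel and the cokernel of $g\colon(A,U,U')\to(B,V,V')$ are
\[
 \big(A,\ \{u\mid(u,0)\in\Gamma_g\},\ U'\big)\qquad\text{and}\qquad
 \big(B,\ V,\ \{v\mid\exists u\colon(u,v)\in\Gamma_g\}\big),
\]
with structure morphisms induced by $\id_A$ and $\id_B$.
\end{construction}
\begin{proof}[Correctness of the construction]
The functor $M$ sends these objects to the kernel and the cokernel of $M(g)$. The universal properties follow from Construction \ref{con:lifts}.
\end{proof}

\begin{theorem}\label{thm:abelian}
The category $\KK(\PC)$ is abelian, and $M$ is faithful and exact. If $\PC$ has decidable syzygy inclusion, then $\KK(\PC)$ is computable. Conversely, any algorithm for equality of morphisms in $\KK(\PC)$ decides inclusions of definable subfunctors.
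\end{theorem}
\begin{proof}
Kernels and cokernels exist and are preserved by $M$. So $M$ sends the canonical morphism from a coimage to an image to an isomorphism. Its inverse is definable, being a lift of the identity. Hence $\KK(\PC)$ is abelian and $M$ is exact.

All constructions above are explicit operations on cospans. The conditions on objects, the conditions \eqref{eq:graph}, equality of morphisms, and the hypotheses of Construction \ref{con:lifts} are inclusions of definable subfunctors. Conversely, $U\subseteq V$ holds if and only if the identity of $(A,U+V,V)$ is zero.
\end{proof}

\section{The category $\KK(\PC)$ and subcategories of the category of modules}\label{sec:modules}

Let $\KC\subseteq\Modr\PC$ be the full subcategory of modules isomorphic to some $M(X)$. It may have more morphisms than $\KK(\PC)$, but not out of finitely generated objects.

\begin{lemma}\label{lem:fg}
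If $M(X)$ is finitely generated, then every morphism $g\colon M(X)\to M(Y)$ is definable.
\end{lemma}
\begin{proof}
Let $Y=(B,V,V')$. If $X=(A,(-,A),0)$, then by the Yoneda lemma $g$ is induced by a morphism $A\to B$ in $V(A)$, so it is definable. In general, choose an epi $p\colon(-,A_0)\to M(X)$. Both $p$ and $p\cdot g$ are definable, and hence so is the colift $g$.
\end{proof}

\begin{corollary}\label{cor:fg}
\
\begin{enumerate}
\item The kernel, image and cokernel of a morphism from a representable functor to a module in $\KC$ lie in $\KC$, and the kernel is a definable subfunctor.
\item The finitely generated modules in $\KC$ are the modules in $\QC$.
\item The modules in $\KC$ are the kernels of the morphisms in $\QC$. In particular, $\KC\subseteq\AC$.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (1) follows from Lemma \ref{lem:fg} and Construction \ref{con:kernels}, and it implies (2). Morphisms in $\QC$ are definable, so their kernels lie in $\KC$. Conversely, $U/U'$ is the kernel of $(-,A)/U'\to(-,A)/U$.
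\end{proof}

In particular, the restriction of $M$ to the objects $(A,(-,A),U')$ is an equivalence onto $\QC$, and $\QC$ is closed under cokernels and images. This is Posur's theorem. To go further, we relate kernels to extensions.

\begin{lemma}\label{lem:ext}
Let $0\to Y\to E\to X\to0$ be exact with $X,Y\in\AC$. If $X$ is finitely generated, then $E\in\AC$.
\end{lemma}
\begin{proof}
Choose an epi $(-,A)\to X$, with kernel $U\in\AC$, and lift it to $E$. Then $E$ is the cokernel of a morphism $U\to(-,A)\oplus Y$.
\end{proof}

Let $\EC\subseteq\Modr\PC$ be the smallest subcategory that contains $\QC$ and is closed under cokernels, images and extensions. Subcategories of length categories with these closure properties are studied by Enomoto and Sakai, who use a pushout similar to the one below \cite[Proposition 3.1]{ES}.

\begin{theorem}\label{thm:closure}
For every $\PC$, the modules in $\AC$ are the kernels of the morphisms in $\EC$, and the modules in $\EC$ are the finitely generated modules in $\AC$. Moreover, the following are equivalent:
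\begin{enumerate}
\item $M$ is full, and thus an equivalence $\KK(\PC)\simeq\AC$,
\item $\KC=\AC$,
\item $\QC$ is closed under extensions.
\end{enumerate}
\end{theorem}
\begin{proof}
The finitely generated modules in $\AC$ are closed under cokernels and images, and under extensions by Lemma \ref{lem:ext}. So they include $\EC$. Let $\EC^+\subseteq\AC$ consist of the kernels of the morphisms in $\EC$. It contains $\EC$, and we claim that it is closed under kernels and cokernels.

Let $g\colon X\to Y$ be a morphism in $\EC^+$. As $\EC$ is closed under images, there are exact sequences
\[
 0\to X\to C\to C'\to0,\qquad 0\to Y\to D\to D'\to0
\]
with $C,C',D,D'\in\EC$. The pushout $E:=(C\oplus D)/\{(x,-g(x))\mid x\in X\}$ is an extension of $C'$ by $D$, so $E\in\EC$. The morphism $C\to E$ has kernel $\ker(g)$ and cokernel $D/g(X)$. Hence $\ker(g)\in\EC^+$ and $D/g(X)\in\EC$. Then $\coker(g)$, which is the kernel of $D/g(X)\to D'$, lies in $\EC^+$ too.

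This proves $\AC=\EC^+$. A finitely generated module in $\EC^+$ is the image of a morphism from a representable functor to a module in $\EC$, so it lies in $\EC$.

$(1)\Rightarrow(2)$: If $M$ is full, then $\KC$ is closed under kernels and cokernels.

$(2)\Rightarrow(3)$: Passing to finitely generated modules gives $\QC=\EC$.

$(3)\Rightarrow(1)$: Let $g\colon U/U'\to V/V'$ be any morphism between the values of $M$ on $(A,U,U')$ and $(B,V,V')$. By \eqref{eq:graph} there is an exact sequence
\[
 0\to(-,B)/V'\to(-,A\oplus B)/\Gamma_g\to(-,A)/U\to0.
\]
Its middle term lies in $\QC$ by assumption. So $\Gamma_g$ is definable by Corollary \ref{cor:fg}.
\end{proof}

\begin{remark}
The extension closure of a subcategory closed under kernels and cokernels is again closed under kernels and cokernels \cite[Section 4]{Hovey}. So $\WC$ consists of the modules having a finite filtration whose factors are kernels of morphisms in $\EC$.
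\end{remark}

\section{The countable case}\label{sec:countable}

In this section, $R$ is a commutative ring. We prove the following characterization.

\begin{theorem}\label{thm:countable}
Suppose that $R$ is countable and satisfies the ascending chain condition on prime ideals. Then the following are equivalent:
\begin{enumerate}
\item $R$ is coherent,
\item $M$ induces an equivalence $\KK(R)\simeq\WC$,
\item $\WC$ is countable,
\item $\Ext_R^2(F,F')$ and $\Ext_R^3(F,F')$ are countable for all finitely presented modules $F,F'$.
\end{enumerate}
\end{theorem}

The chain condition holds if all primes have finite height, in particular in finite Krull dimension. It also holds if $\Spec R$ is a noetherian space.

\begin{corollary}\label{cor:nogo}
If a commutative ring satisfies the ascending chain condition on prime ideals and is not coherent, then $\WC$ is not equivalent to any computable category.
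\end{corollary}
\begin{proof}
Otherwise $\WC$ is countable, hence so is $R=\End_R(R)$, and Theorem \ref{thm:countable} applies.
\end{proof}

\subsection{Consequences of countability}

In this subsection, $R$ and all modules are countable.

\begin{lemma}\label{lem:discrete}
If $\Hom(X,Y)$ is countable, then $\Hom(X/X_0,Y)=0$ for some finitely generated submodule $X_0\subseteq X$.
\end{lemma}
\begin{proof}
Otherwise we can recursively choose finitely generated submodules $X_0\subseteq X_1\subseteq\dots$ with union $X$, and morphisms $g_i\colon X\to Y$ with $g_i(X_i)=0\neq g_i(X_{i+1})$. For every set $T$ of indices, the sum $\sum_{i\in T}g_i$ is finite on each element. If $i$ is the least index at which two sets differ, then their sums differ on $X_{i+1}$. This gives uncountably many morphisms.
\end{proof}

The next proof contains Gray's observation that a tower of countable groups with countable $\varprojlim^1$ is Mittag-Leffler \cite{Gray}.

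\begin{lemma}\label{lem:prozero}
Suppose that $\Hom(C,Y)=0$ and that $\Ext^1(C,Y)$ is countable. For every $c\in C$ there are a finitely presented module $F$, a morphism $F\to C$, and a preimage $\tilde c\in F$ of $c$ that is killed by all morphisms $F\to Y$.
\end{lemma}
\begin{proof}
Write $C$ as the colimit of a sequence $F_0\to F_1\to\dots$ of finitely presented modules. The groups $H_i:=\Hom(F_i,Y)$ are countable. The exact sequence $0\to\bigoplus F_i\to\bigoplus F_i\to C\to0$ shows that $\varprojlim H_i=0$ and that $\varprojlim^1H_i$ embeds into $\Ext^1(C,Y)$.

Fix $i$, and let $I_l$ be the image of $H_l\to H_i$ for $l\geq i$. The group $\varprojlim^1_lI_l$ is a quotient of $\varprojlim^1_lH_l$, so it is countable. It is also the cokernel of $H_i\to\varprojlim_lH_i/I_l$. Thus $\varprojlim_lH_i/I_l$ is countable, which forces the chain $(I_l)_l$ to become stationary.

For varying $i$, the stable images form a tower with surjective maps and limit $0$. So they all vanish. Now choose $i$ such that $c$ comes from $F_i$, choose $l$ such that $H_l\to H_i$ is zero, and put $F:=F_l$.
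\end{proof}

\subsection{Minimal primes}

We write $\kappa(\q)$ for the residue field at a prime $\q$. The third part of the next lemma uses determinants as in the usual proof of McCoy's rank theorem.

\begin{lemma}\label{lem:minimal}
Let $\q$ be a prime that is minimal over an ideal $J\subseteq R$.
\begin{enumerate}
\item For every finitely generated ideal $I\subseteq\q$ there is $r\in R$ with $I\subseteq(J:r)\subseteq\q$.
\item If $JC=0$ and $c\in C$ has annihilator $J$, then $c$ is non-zero in $C\otimes\kappa(\q)$.
\item If $F$ is finitely presented and $c\in F$ is non-zero in $F\otimes\kappa(\q)$, then some morphism $F\to R/J$ does not kill $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ideal $I$ is nilpotent in the non-zero ring $(R/J)_\q$, so it kills a non-zero element of that ring. After clearing denominators, we get $r\in R$ that is non-zero in $(R/J)_\q$ and satisfies $rI\subseteq J$.

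(2) Otherwise $sc\in IC$ for some $s\notin\q$ and some finitely generated $I\subseteq\q$. With $r$ as in (1) we get $rsc=0$. So $s\in(J:r)\subseteq\q$, a contradiction.

(3) Let $F$ be the cokernel of $\alpha\in R^{m\times n}$, represent $c$ by a row, and let $e$ be the rank of $\alpha$ over $\kappa(\q)$. We can choose $e$ rows of $\alpha$ and $e+1$ columns which, together with the row $c$, give a square matrix with determinant $\delta\notin\q$. Replacing $c$ by a variable row in this determinant defines a linear form $\lambda\colon R^{1\times n}\to R$ with $\lambda(c)=\delta$. It maps the rows of $\alpha$ into the ideal $I\subseteq\q$ generated by the $(e+1)$-minors of $\alpha$. With $r$ as in (1), the form $r\lambda$ induces a morphism $F\to R/J$. It sends $c$ to the class of $r\delta$, which is non-zero.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $R$ is countable, and that $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are countable for all $X,Y\in\KC$. For every $C\in\KC$ there are a finitely generated submodule $C_0\subseteq C$ and a finitely generated ideal $I\subseteq\Ann(C/C_0)$ such that no prime minimal over $\Ann(C)$ contains $I$.
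\end{lemma}
\begin{proof}
First let $D\in\KC$ be arbitrary. By Lemma \ref{lem:discrete}, $\Hom(D/D_0,D)=0$ for a submodule $D_0$ with finitely many generators $d_1,\dots,d_n$. Multiplication by an element of $\Ann(D_0)$ defines a morphism $D/D_0\to D$. Therefore
\begin{equation}\label{eq:ann}
 \Ann(D)=\Ann(d)\qquad\text{for }d=(d_1,\dots,d_n)\in D^n.
\end{equation}
By Corollary \ref{cor:fg}, both $\Ann(D)$ and $R/\Ann(D)$ lie in $\KC$.

Put $J:=\Ann(C)$. By Lemma \ref{lem:discrete} there is a finitely generated $C_0\subseteq C$ such that $D:=C/C_0\in\KC$ satisfies $\Hom(D,R/J)=0$. Put $J':=\Ann(D)\supseteq J$, and let $\q$ be minimal over $J$.

We claim that $J'\not\subseteq\q$. Otherwise $\q$ is minimal over $J'$. By \eqref{eq:ann} and Lemma \ref{lem:minimal}(2), some $d_i$ is non-zero in $D\otimes\kappa(\q)$. Lemma \ref{lem:prozero} gives a preimage of $d_i$ in a finitely presented module $F$ that is killed by all morphisms $F\to R/J$. This preimage is non-zero in $F\otimes\kappa(\q)$, contrary to Lemma \ref{lem:minimal}(3).

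Finally, Lemma \ref{lem:discrete} gives a finitely generated $I\subseteq J'$, independent of $\q$, with $\Hom(J'/I,R/J)=0$. Suppose that $I\subseteq\q$, and take $r$ as in Lemma \ref{lem:minimal}(1). Multiplication by $r$ defines a morphism $J'/I\to R/J$, which must vanish. Then $J'\subseteq(J:r)\subseteq\q$, contrary to the claim.
\end{proof}

\subsection{Proof of the characterization of the countable case}

\begin{proof}[Proof of Theorem \ref{thm:countable}]
$(1)\Rightarrow(2)$: Over a coherent ring, the finitely presented modules are closed under kernels, cokernels and extensions. So $\QC=\AC=\WC$, and Theorem \ref{thm:closure} applies.

$(2)\Rightarrow(3)$: There are only countably many cospans.

$(3)\Rightarrow(4)$: An extension of two modules in $\WC$ is specified by an object and two morphisms of $\WC$. So $\Ext^1$ between modules in $\WC$ is countable. If $F$ is the cokernel of a matrix $\alpha$, then
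\[
 \Ext^2(F,F')\simeq\Ext^1(\operatorname{im}\alpha,F'),\qquad\Ext^3(F,F')\simeq\Ext^1(\ker\alpha,F'),
\]
and both $\operatorname{im}\alpha$ and $\ker\alpha$ lie in $\WC$.

$(4)\Rightarrow(1)$: The groups $\Hom$ and $\Ext^1$ between finitely presented modules are countable, since $R$ is. Every module in $\QC$ is the kernel of an epi between finitely presented modules, and every module in $\KC$ is the kernel of an epi in $\QC$. Let $Y\in\KC$. The long exact sequences in the second variable show that $\Ext^i(F,Y)$ is countable for finitely presented $F$ and $i\leq3$. Those in the first variable then show that $\Ext^i(X,Y)$ is countable for $X\in\QC$ and $i\leq2$, and for $X\in\KC$ and $i\leq1$. So Lemma \ref{lem:step} is available.

Let $X\in\KC$. Applying the lemma repeatedly, we get finitely generated submodules $0=X_0\subseteq X_1\subseteq\dots$ of $X$, ideals $J_i:=\Ann(X/X_i)$, and finitely generated ideals $I_i\subseteq J_{i+1}$ such that no prime minimal over $J_i$ contains $I_i$. Assume that $J_i\neq R$ for all $i$. Consider the following conditions on a sequence of primes $(\q_i)_{i\geq0}$:
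\begin{equation}\label{eq:chain}
 J_i\subseteq\q_i\subseteq\q_{i+1},\qquad I_i\not\subseteq\q_i.
\end{equation}
Any finite number of them can be satisfied: start with a prime $\q_n$ minimal over $J_n$ for large $n$, and successively choose $\q_i\subseteq\q_{i+1}$ minimal over $J_i$. Give $\Spec R$ the constructible topology, which is compact. Since the $I_i$ are finitely generated, the conditions \eqref{eq:chain} define closed subsets of $\prod_{i\geq0}\Spec R$. Hence they can all be satisfied at once. As $I_i\subseteq J_{i+1}\subseteq\q_{i+1}$, the resulting chain is strictly ascending, contrary to our hypothesis.

So $J_i=R$ for some $i$, and $X=X_i$ is finitely generated. In particular, the kernel of every matrix is finitely generated, which means that $R$ is coherent.
\end{proof}

\section{Computational applications}\label{sec:applications}

\subsection{A ring for which closing under kernels takes infinitely many steps}

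Let $k$ be a computable field and
\[
 R:=k[z,x_1,x_2,\dots]/\langle x_iz\mid i\geq1\rangle.
\]
This ring has decidable syzygy inclusion \cite[Theorem 5.2]{Posur}, so $\KK(R)$ is computable. Let $\AC_0$ consist of the finitely presented modules, and let $\AC_{n+1}$ consist of the kernels and cokernels of the morphisms in $\AC_n$. Then $\AC$ is the union of the $\AC_n$.

\begin{theorem}\label{thm:posurring}
The category $\AC$ is uncountable, and $\AC_n\neq\AC$ for all $n$.
\end{theorem}
\begin{proof}
The ideal $\m:=\Ann(z)=\langle x_1,x_2,\dots\rangle$ and the module $k=R/(\m+zR)$ lie in $\KC$, and $\Hom(\m,k)\simeq k^{\mathbb N}$ is uncountable.

The ring $S:=R/zR=k[x_1,x_2,\dots]$ is coherent. Say that $X$ has \emph{defect at most $c$} if there is a morphism $\eta\colon X\to\tilde X$ to a finitely presented $S$-module whose kernel and cokernel are killed by $\m^c$. Modules in $\AC_0$ have defect at most $1$, by means of $X\to X/zX$.

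Let $\tilde Y$ be a finitely presented $S$-module, and let $\m^cT=0$. For large $j$, the variable $x_j$ is a non-zero-divisor on $\tilde Y$, so $\Hom(T,\tilde Y)=0$. For the same reason $\Hom(T,\tilde Y/x_j^c\tilde Y)=0$. This group surjects onto $\Ext_R^1(T,\tilde Y)$, which therefore vanishes too.

It follows that a morphism $g\colon X\to Y$ between modules of defect at most $c$ extends to a morphism $\tilde g\colon\tilde X\to\tilde Y$. The homology of the total complex of the resulting square is killed by $\m^{2c}$. Hence so are the kernels and cokernels of $\ker g\to\ker\tilde g$ and of $\coker g\to\coker\tilde g$. By induction, modules in $\AC_n$ have defect at most $2^n$.

Now let $N:=k[t]/\langle t^\ell\rangle$, where $z$ acts as $0$ and every $x_j$ acts as $t$. This is an iterated extension of copies of $k$, so $N\in\AC$ by Lemma \ref{lem:ext}. Every morphism from $N$ to a finitely presented $S$-module is zero, and $\m^{\ell-1}N\neq0$. Thus $N\notin\AC_n$ for $\ell>2^n$.
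\end{proof}

\subsection{A ring of dimension zero with a computable closure under kernels}

We show that $\WC$ cannot be replaced by $\AC$ in Theorem \ref{thm:countable}. The idea, familiar from constructions of modules with prescribed endomorphism rings such as Corner's \cite{Corner}, is to impose relations that leave room only for the expected morphisms.

Tensor products are taken over $k:=\mathbb F_2$. For $i\geq1$ let $\Lambda_i:=k[y_i,z_i]/\langle y_i,z_i\rangle^2$, and put
\[
 D_n:=\Lambda_1\otimes\dots\otimes\Lambda_n,\qquad D_{>n}:=\bigotimes_{i>n}\Lambda_i,\qquad D:=\bigcup_nD_n=D_n\otimes D_{>n}.
\]
We define finite $D_n$-modules $L_n$ by $L_0:=0$ and
\[
 L_n:=\big((L_{n-1}\otimes\Lambda_n)\oplus D_ne_n\oplus D_nf_n\big)\big/\langle y_nu_n-z_nf_n\rangle,
\]
where $e_n,f_n$ are new free generators and $u_n\in L_{n-1}$. The relation is killed by $y_n$ and $z_n$, so its only effect is to eliminate $D_{n-1}z_nf_n$. In particular, $L_{n-1}\subseteq L_n$, and $L:=\bigcup_nL_n$ is a $D$-module. We let $u_1,u_2,\dots$ list the elements of $L_0$, then those of $L_1$, then those of $L_2$, and so on. Thus every element of $L$ occurs infinitely often.

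Let $R:=D\oplus L$ be the trivial extension, in which $L^2=0$. It is the union of the finite rings $R_n:=D_n\oplus L_n$. We regard $D=R/L$ as an $R$-module and $D_n=R_n/L_n$ as an $R_n$-module. There is a decomposition of $R_{n-1}$-modules
\begin{equation}\label{eq:onestep}
 R_n=(R_{n-1}\otimes\Lambda_n)\oplus D_ne_n\oplus D_{n-1}f_n\oplus D_{n-1}y_nf_n.
\end{equation}
Iterating it gives a decomposition of $R_n$-modules
\begin{equation}\label{eq:allsteps}
 R=(R_n\otimes D_{>n})\oplus\bigoplus_{u\in B_n}D_nu,\qquad D_nu\simeq D_n,
\end{equation}
for a non-empty set $B_n\subseteq L$. There is a similar decomposition of $R_l$ for $l\geq n$.

\begin{theorem}\label{thm:dimzero}
The ring $R$ is local, of Krull dimension zero, and not coherent. It has decidable syzygy inclusion, and $M$ is full. Consequently, $\AC\simeq\KK(R)$ is computable, whereas $\WC$ is uncountable.
\end{theorem}
\begin{proof}
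Every element of $R$ is a unit or nilpotent. The annihilator of $e_1$ is $L$, which is not finitely generated because $e_n\notin DL_{n-1}$. So $R$ is not coherent.

A cospan $c=(\gamma,\rho)$ with entries in $R_n$ can be evaluated on any $R_n$-module $T$: let $\Syz(c;T)$ consist of the rows $\sigma$ over $T$ such that $\sigma\cdot\gamma=\omega\cdot\rho$ for a row $\omega$ over $T$. This is a functor in $T$ that commutes with direct sums. By \eqref{eq:allsteps}, an inclusion between two such functors holds on $R$ if and only if it holds on the finite modules $R_n$ and $D_n$. So syzygy inclusion is decidable, and witnesses can be found by search.

Now let $X,Y\in\KK(R)$ be given by cospans over $R_n$, where $n\geq1$. By evaluation, they define functors on direct sums of copies of $R_n$ and $D_n$. This includes the modules $R$, $D$, $R_l$ and $D_l$ for $l\geq n$, and $X(R)=M(X)$. For $u\in L$, the $R$-linear map $D\to R$, $d\mapsto du$, induces a map $X(D)\to X(R)$, which we write as $m\mapsto m\ast u$. The product $m\ast u$ is $R$-bilinear, and we use the same notation for $Y$. We prove in three steps that every $R$-linear map $g\colon X(R)\to Y(R)$ is definable.

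\emph{Step 1: $g(m\ast u)\in Y(D)\ast u$ for all $m\in X(D)$ and $u\in L$.}
Put $w:=g(m\ast u)$, and choose $i>n$ with $u_i=u$ and $w\in Y(R_{i-1})$. Then $y_iw=z_ig(m\ast f_i)$. Since $R_i$ is a direct summand of the $R_i$-module $R$, we get $y_iw\in z_iY(R_i)$. By \eqref{eq:onestep},
\[
 Y(R_i)=\big(Y(R_{i-1})\otimes\Lambda_i\big)\oplus\big(Y(D_i)\ast e_i\big)\oplus\big(Y(D_{i-1})\ast f_i\big)\oplus\big(Y(D_{i-1})\ast y_if_i\big).
\]
Multiplication by $z_i$ maps the first summand to $Y(R_{i-1})\otimes z_i$, preserves the second, and kills the fourth. It sends an element $m'\ast f_i$ of the third to $y_i(m'\ast u)$, where $m'\ast u\in Y(R_{i-1})$. Comparing components in $Y(R_{i-1})\otimes y_i$ gives $w=m'\ast u$ for some $m'$.

\emph{Step 2: there is an $R$-linear map $h\colon X(D)\to Y(D)$ with $g(m\ast u)=h(m)\ast u$ for all $m,u$.}
For $i>n$, project $R$ onto $R_i\otimes D_{>i}$ by \eqref{eq:allsteps} and take the coefficient of $e_i$. This defines an $R_n$-linear map $\varepsilon_i\colon R\to D$ with $\varepsilon_i(de_i)=d$ and $\varepsilon_i(DL_{i-1})=0$. So $m'\mapsto m'\ast e_i$ is injective on $Y(D)$. By Step 1 there is a unique $R$-linear map $h_i$ with $g(m\ast e_i)=h_i(m)\ast e_i$.

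Let $j>i>n$, $u\in L_{i-1}$ and $v:=u+e_i$. Applying $\varepsilon_j$ and then $\varepsilon_i$ shows that $m_1\ast v+m_2\ast e_j$ determines $m_1,m_2\in Y(D)$. By Step 1 we can write $g(m\ast v)=m_1\ast v$ and $g(m\ast(v+e_j))=m_3\ast(v+e_j)$. Additivity of $g$ gives $m_1=m_3=h_j(m)$. For $u=0$ this shows that $h:=h_j$ does not depend on $j$. For general $u$ the claim follows by subtracting $g(m\ast e_i)$ from $g(m\ast v)$.

\emph{Step 3: the graph of $g$ is definable.}
Choose $l\geq n$ such that $g(X(R_n))\subseteq Y(R_l)$ and $h(X(D_n))\subseteq Y(D_l)$. Over $R_l$, the module $X(D_l)$ is generated by $X(D_n)$, and $X(R_l)$ is generated by $X(R_n)$ and $X(D_n)\ast L_l$. So $g$ and $h$ restrict to a map
\[
 (g,h)\colon X(T)\to Y(T),\qquad T:=R_l\oplus D_l.
\]
We claim that it commutes with $\End_{R_l}(T)$. This ring is generated by the scalars, the projections onto the two summands, the maps $D_l\to R_l$ given by the elements of $\Ann_{R_l}(L_l)=L_l$, and the quotient map $\pi\colon R_l\to D_l$. By Step 2, only $\pi$ needs to be checked. For $x\in X(R_l)$ we have $X(\pi)(x)\ast e_{l+1}=e_{l+1}x$, and likewise for $Y$. Hence
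\[
 h\big(X(\pi)(x)\big)\ast e_{l+1}=g(e_{l+1}x)=Y(\pi)\big(g(x)\big)\ast e_{l+1},
\]
and we may cancel $e_{l+1}$. This proves the claim.

So the graph of $(g,h)$ is a finite group of rows over $T$ that is stable under $\End_{R_l}(T)$. It is thus a finite sum of groups of the form $\{\varphi(t)\mid\varphi\in\End_{R_l}(T)\}$, where $t$ is a row. Each of these is described by linear equations with existential quantifiers: express $t$ by generators of $T$, and quantify over images of the generators that satisfy a finite set of defining relations. Hence the graph of $(g,h)$ equals $\Syz(c;T)$ for a cospan $c$ over $R_l$.

Finally, decompose $R$ into copies of $R_l$ and $D_l$ by \eqref{eq:allsteps}. On the corresponding summands of $X(R)$, the map $g$ acts as $g|_{X(R_l)}$ by linearity, and as $h|_{X(D_l)}$ by Step 2. Therefore $\Gamma_g=\Syz(c;R)$.

So $M$ is full. The last statement follows from Theorems \ref{thm:abelian}, \ref{thm:closure} and \ref{thm:countable}.
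\end{proof}

\begin{remark}
If $F$ is the cokernel of a matrix $\alpha$ and $F'$ is finitely presented, then $\Ext^2(F,F')$ is a quotient of $\Hom(\ker\alpha,F')$. Over the ring above, this group is countable. So $\Ext^3$ cannot be omitted from Theorem \ref{thm:countable}(4).
\end{remark}

\subsection{Non-coherent rings with a computable closure under kernels and extensions}

Let $k$ be a field of characteristic zero, let $V=k^n$, and let $G\subseteq\mathrm{SL}(V)$ be a non-trivial closed reductive subgroup. Let
\[
 S:=k[x_{ij}\mid1\leq i\leq n,\ j\geq1],\qquad R:=S^G,
\]
where $S$ is the coordinate ring of a sequence of vectors in $V$. The generic vectors $v_j=(x_{1j},\dots,x_{nj})$ are invariant elements of $S\otimes V$. Let $\mathrm{mod}^GS$ be the category of finitely presented $S$-modules with a compatible rational $G$-action. It is abelian, since $S$ is coherent. That coherence can be lost on passing to invariants is known, see \cite{Glaz}.

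\begin{theorem}\label{thm:invariants}
The domain $R$ is not coherent, and there are equivalences
\[
 \mathrm{mod}^GS\xrightarrow{\ (-)^G\ }\WC\xleftarrow{\ M\ }\KK(R).
\]
If $k$ is computable and $G$ is given by equations, then $R$ has decidable syzygy inclusion, so that $\WC$ is computable.
\end{theorem}

The proof rests on the supply of invariants in unused variables.

\begin{lemma}\label{lem:far}
For $N,N'\in\mathrm{mod}^GS$ there are $f\in R$ and $w_1,\dots,w_r\in N^G$ such that $f$ is a non-zero-divisor on $N'$ and $fN\subseteq\sum_iSw_i$. In particular, $fN^G\subseteq\sum_iRw_i$.
\end{lemma}
\begin{proof}
Since $G$ is closed in $\End(V)$ and linearly reductive, every finite-dimensional representation is a direct summand of a finite sum of tensor powers of $V$. So $N$ is a quotient of a finite sum of modules $S\otimes V^{\otimes m}$.

Put $d:=\det(v_{j+1},\dots,v_{j+n})\in R$. By Cramer's rule, $d(S\otimes V)$ lies in the span of $v_{j+1},\dots,v_{j+n}$. Hence $d^m(S\otimes V^{\otimes m})$ lies in the span of their $m$-fold tensor products, which are invariant. Let $f$ be a sufficiently high power of $d$. The module $N'$ is extended from a polynomial ring in finitely many variables, so $f$ is a non-zero-divisor on it if $j$ is large. The last statement holds because taking invariants is exact.
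\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariants}]
The functor $(-)^G$ is exact. If $N^G=0$, then Lemma \ref{lem:far} with $N'=N$ gives $N=0$. So the functor is faithful.

To see that it is full, let $g\colon N^G\to N'^G$ be $R$-linear, and choose $f$ and the $w_i$ as in the lemma. Let $Z_0\subseteq N\oplus N'$ be generated by the invariants $(w_i,g(w_i))$, and put
\[
 Z:=\{z\in N\oplus N'\mid fz\in Z_0\}\in\mathrm{mod}^GS.
\]
The graph of $g$ lies in $Z^G$, because $fN^G\subseteq\sum_iRw_i$. Conversely, $(w,w')\in Z^G$ implies $fw'=g(fw)$, hence $w'=g(w)$. So $Z^G$ is the graph of $g$. By faithfulness and exactness, $Z\to N$ is an isomorphism, and $g$ comes from $N\simeq Z\to N'$.

The essential image $\BC$ of $(-)^G$ is therefore closed under kernels and cokernels, and $\AC\subseteq\BC$. By Lemma \ref{lem:far} it has the following property:
\begin{itemize}
\item[$(\ast)$] For $X,Y\in\BC$ there are a non-zero-divisor $f$ on $Y$ and a finitely generated submodule $X_0\subseteq X$ with $fX\subseteq X_0$.
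\end{itemize}

Let $U\subseteq R^{1\times a}$ lie in $\BC$. Applying $(\ast)$ to $U$ and $R^{1\times a}/U$ gives $U=\{u\mid fu\in U_0\}$ with $U_0$ finitely generated. So $U$ is definable, and all finitely generated modules in $\BC$ lie in $\QC$. For arbitrary $X\in\BC$, apply $(\ast)$ with $Y=X$. Then $X\simeq fX$ is the kernel of $X_0\to X_0/fX$, a morphism between finitely generated modules in $\BC$. Hence $\BC\subseteq\KC$. So $\BC=\KC=\AC$, and $M$ is full by Theorem \ref{thm:closure}.

Next, let $0\to Y\to E\to X\to0$ be exact with $X,Y\in\AC$. By $(\ast)$ there is a non-zero-divisor $f$ on $X\oplus Y$ with $fX\subseteq X_0$ for a finitely generated $X_0\subseteq X$. Let $E_0\subseteq E$ be the preimage of $X_0$. Then $fE\subseteq E_0$ and $Y\cap fE=fY$, so we have exact sequences
\[
 0\to Y\to E_0\to X_0\to0,\qquad 0\to Y/fY\to E_0/fE\to X_0/fX\to0.
\]
By Lemma \ref{lem:ext}, both $E_0$ and $E_0/fE$ lie in $\AC$. Hence so does $E\simeq fE$. This proves $\AC=\WC$.

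Let $W$ be a non-trivial irreducible summand of $V$. The graded $R$-module $(S\otimes W)^G\in\AC$ is zero in degree $0$. In degree $1$ it contains the projections of $v_1,v_2,\dots$, which are linearly independent. So it is not finitely generated, and $R$ is not coherent.

Finally, suppose that $k$ is computable and $G$ is given by equations. Then invariance of a polynomial is an ideal membership test, so we can compute in $R$. A cospan over $R$ defines submodules $U\subseteq R^{1\times a}$ and $\tilde U\subseteq S^{1\times a}$, and $\tilde U^G=U$ by exactness. By faithfulness, an inclusion $U\subseteq U'$ is equivalent to $\tilde U\subseteq\tilde U'$. The latter can be decided with Gr\"obner bases over a polynomial ring in finitely many of the variables that contains all matrix entries, since $S$ is free over that ring. Witnesses can be found by search.
\end{proof}

\begin{example}
For $G=\{\pm1\}\subseteq\mathrm{SL}_2$, the ring $R$ is the second Veronese subring of a polynomial ring $S$ in countably many variables. The wide subcategory generated by $R$ is equivalent to the category of finitely presented $\mathbb Z/2$-graded $S$-modules. For $G=\mathrm{SL}_n$ with $n\geq2$, the ring $R$ is generated by the maximal minors of a generic matrix with $n$ rows and infinitely many columns. Over $k=\mathbb Q$, these rings satisfy statements (2)--(4) of Theorem \ref{thm:countable} but not (1). So the chain condition cannot be dropped from that theorem or from Corollary \ref{cor:nogo}.
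\end{example}

\end{document}
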